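\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\np}{\textup{\textsc{NP}}}
\newcommand{\pspace}{\textup{\textsc{PSpace}}}
\newcommand{\Sig}[1]{\Sigma^{\mathrm{P}}_{#1}}
\newcommand{\Del}[1]{\Delta^{\mathrm{P}}_{#1}}
\newcommand{\PLTL}{\mathrm{PLTL}}
\newcommand{\cnt}{\mathtt{C}}
\newcommand{\mc}[2]{\mathrm{MC}(#1,#2)}
\newcommand{\CFS}{\mathcal{CFS}}
\newcommand{\PFS}{\mathcal{PFS}}
\newcommand{\Mset}{\mathcal{M}}
\newcommand{\per}{\mathrm{per}}
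\newcommand{\td}{\mathrm{td}}
\newcommand{\Next}{\mathtt{X}}
\newcommand{\Until}{\mathbin{\mathtt{U}}}
\newcommand{\Since}{\mathbin{\mathtt{S}}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Nm}{\mathrm{Nm}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Past LTL and Flat Affine Counter Systems:\\ NP, PSpace or Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model checking Past LTL with arithmetical constraints is known to be \np-complete for flat
counter systems whose updates are translations. For affine updates with the finite monoid
property, its complexity was known only for convex guards and formulae that do not mention
the counters. We settle the general problem. The \np\ upper bound extends to all flat affine
systems in which the powers of each loop matrix have a polynomially bounded period. This
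covers resets, and finite monoids in any fixed dimension. With arbitrary periods the problem
is \pspace-complete, and it is $\Sig{d+1}$-complete when until and since are nested at most
$d\geq 1$ times. Any one integer matrix with infinitely many powers makes reachability
undecidable. As a consequence, for every set of permitted update matrices, model checking
with integer counters is \np-complete, \pspace-complete or undecidable, and the rows and
columns of the matrices tell which case holds. The upper bounds come from a small-witness
property that remains valid when a constraint changes its truth value exponentially often
along a loop.
\end{abstract}

\section{Introduction}

\paragraph{Flat counter systems}
A counter system is a finite automaton whose transitions test and update integer variables.
It is \emph{flat} when no control state lies on two simple cycles. Flat systems are the
under-approximations explored by acceleration techniques, and for many families of counter
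systems they capture the whole reachability set~\cite{LS05}. Demri, Dhar and
Sangnier~\cite{DDS12} proved that model checking is \np-complete for flat counter systems and
$\PLTL[\cnt]$, the extension of LTL with past-time operators and linear constraints on the
counters. Their guards are arbitrary Boolean combinations of linear constraints, but their
updates are translations $\vec x\mapsto\vec x+\vec b$. Later work kept these updates and
changed the specification language, to first-order logic and automata~\cite{DDS13},
branching-time logics~\cite{DDS18} or counting operators~\cite{DP19}.

\paragraph{Towards the complexity of affine updates}
Resets, transfers and copies of counter values need affine updates
$\vec x\mapsto A\vec x+\vec b$. The usual assumption is that the matrices generate a finite
monoid~\cite{Boi98,FL02}. Model checking is then decidable by translation into Presburger
arithmetic~\cite{DFGD10}. The conclusion of~\cite{DDS12} asks for the exact complexity under
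this assumption, and asks how far the method extends to richer updates and guards, transfers
in particular.

The closest answer is due to Iosif and Sangnier~\cite{IS16}. They obtain
$\Sig2$-completeness under two restrictions: guards are conjunctions of inequalities, and
formulae speak only about the labels of control states. Under these restrictions it suffices
to check a constraint near the two ends of a loop, and the word read by the formula is a
power of one short word along each loop. Both facts fail for the problem of~\cite{DDS12}. Two
other results are related. Reachability is \np-complete for flat systems with octagonal
loops~\cite{BIK14}. Blondin and Raskin~\cite{BR21} classify, for every class of matrices,
integer reachability in affine vector addition systems with states, which have arbitrary
control graphs but no guards.

\paragraph{Our contributions}
We keep the full logic and the full guards of~\cite{DDS12}. Call a flat affine system
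\emph{periodic} if the matrix of each loop has finitely many powers. This is weaker than the
finite monoid property.
\begin{enumerate}
\itemsep 0pt
\item Model checking periodic systems takes nondeterministic time polynomial in the input
size and in the largest period of a loop matrix (Theorem~\ref{thm:main}). So it is
\np-complete for polynomially bounded periods. The main theorem of~\cite{DDS12} is the case
of identity matrices. Under the nondeterministic exponential-time hypothesis, the polynomial
bound cannot be replaced by a superpolynomial one (Corollary~\ref{cor:optimal}).
\item With no bound on the periods the problem is \pspace-complete, and it is
$\Sig{d+1}$-complete for formulae of until depth $d\geq1$ (Theorem~\ref{thm:pspace}). The
same holds under the finite monoid property, which answers the question of~\cite{DDS12}.
\item For every integer matrix with infinitely many powers, reachability is undecidable in
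flat systems that use only this matrix and translations (Theorem~\ref{thm:undec}).
\item For every set of permitted matrices, the problem is \np-complete, \pspace-complete or
undecidable (Theorem~\ref{thm:trichotomy}). For instance, it is \np-complete with resets,
\pspace-complete with transfers or with copies, and undecidable with transfers and copies
together.
\end{enumerate}
Our counters range over $\Zed$, as in~\cite{IS16}. All upper bounds also hold over $\Nat$,
and so do all lower bounds for matrices with non-negative entries.

From~\cite{DDS12} we take path schemas and the plan of combining stuttering with small
integer solutions. However, the unfolding of loops used there would now produce exponentially
many loops, each with its own variable, and hence only a doubly exponential bound on
witnesses. We keep one variable per loop instead. This works because the points at which the
truth pattern of the constraints changes, although exponentially many, have a common
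denominator of polynomial size. The origins of the ideas used in the lower bounds are given
in Sections~\ref{sec:lower}--\ref{sec:trichotomy}.

\section{Flat Affine Counter Systems and their LTL Dialect}
\label{sec:defs}

Integers are written in binary and matrices are written in full. The notation $[i,j]$ denotes
an interval of integers, and $\vec e_i$ is the $i$th unit vector.

\subsection{Counter Systems}

An \emph{atom} over $n$ counters is an inequality $\vec a\cdot\vec x\geq c$ with
$\vec a\in\Zed^n$ and $c\in\Zed$. A \emph{guard} is a Boolean combination of atoms.

\begin{definition}
An \emph{affine counter system} $S$ with $n\geq1$ counters consists of a finite set $Q$ of
states, each labelled by a set of propositions, and a finite set $\Delta$ of transitions
$\langle q,g,A,\vec b,q'\rangle$, where $q,q'\in Q$, $g$ is a guard, $A\in\Zed^{n\times n}$
and $\vec b\in\Zed^n$.
\end{definition}

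Such a transition leads from the configuration $\langle q,\vec v\rangle\in Q\times\Zed^n$ to
$\langle q',A\vec v+\vec b\rangle$, provided that $\vec v$ satisfies $g$. A \emph{run} is an
infinite sequence of consecutive steps. Counters over $\Nat$ are obtained by adding
$\vec x\geq\vec 0$ to every guard.

The system is \emph{flat} if each state lies on at most one simple cycle, up to rotation.
Every strongly connected component that contains a transition is then a single cycle. A
\emph{loop} is such a cycle read from one of its states. Its updates compose to an affine
map, whose linear part is the \emph{matrix of the loop}.

A square integer matrix $A$ is \emph{periodic} if it has finitely many distinct powers. Its
\emph{period} $\per(A)$ is the least $P\geq1$ such that $A^{k+P}=A^k$ for all large $k$. We
write $\PFS$ for the class of flat systems whose loop matrices are all periodic, and
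$\per(S)$ for the largest period of a loop matrix of $S$. Nothing is assumed about the
transitions outside the loops. A flat system has the \emph{finite monoid property} if the
matrices of its transitions generate a finite monoid; it then belongs to $\PFS$.

A \emph{placement} of a square matrix $A$ is a matrix that acts as $A$ on some list of
distinct counters, called its \emph{support}, and as the identity on all other counters. For
a set $\Mset$ of square integer matrices, $\CFS(\Mset)$ is the class of flat systems in which
every matrix is the identity or a placement of a member of $\Mset$. The systems
of~\cite{DDS12} are those of $\CFS=\CFS(\emptyset)$, with counters over $\Nat$.

\subsection{Linear-Time Temporal Logic with Past and Arithmetical Constraints}

The formulae of $\PLTL[\cnt]$ are given by
\[
\phi::= p\mid \vec a\cdot\vec x\geq c\mid\neg\phi\mid\phi\wedge\phi\mid\Next\phi\mid
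\Next^{-1}\phi\mid\phi\Until\phi\mid\phi\Since\phi .
\]
They are evaluated at the positions $j\in\Nat$ of a run. Propositions and atoms refer to the
current configuration. The formula $\Next\phi$ holds at $j$ if $\phi$ holds at $j+1$, and
$\Next^{-1}\phi$ holds if $j>0$ and $\phi$ holds at $j-1$. The formula $\phi\Until\psi$ holds
at $j$ if $\psi$ holds at some $j'\geq j$ and $\phi$ holds on $[j,j'-1]$. The formula
$\phi\Since\psi$ holds at $j$ if $\psi$ holds at some $j'\leq j$ and $\phi$ holds on
$[j'+1,j]$. As usual, $\mathtt F\phi=\top\Until\phi$ and $\mathtt G\phi=\neg\mathtt F\neg\phi$.

The \emph{temporal depth} $\td(\phi)$ is the nesting depth of temporal operators, and the
\emph{until depth} is the nesting depth of $\Until$ and $\Since$ alone. We write
$\PLTL_d[\cnt]$ for the formulae of until depth at most $d$, and $\PLTL[\emptyset]$ for those
without atoms. For a logic $\mathrm L$ and a class $\mathcal C$ of systems, the problem
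$\mc{\mathrm L}{\mathcal C}$ is the following.
\begin{description}
\itemsep 0pt
\item[Input:] a system $S$, promised to be in $\mathcal C$, a configuration $c_0$ and a formula
$\phi\in\mathrm L$.
\item[Output:] whether some run from $c_0$ satisfies $\phi$ at position $0$.
\end{description}
We write $N$ for the size of the input.

\begin{theorem}[\cite{DDS12,KF11}]\label{thm:known}
$\mc{\PLTL[\cnt]}{\CFS}$ is \np-complete. Hardness holds already for flat Kripke structures,
that is, when the counters are neither tested nor changed.
\end{theorem}

\section{Stuttering and Periodicity}
\label{sec:tools}

\subsection{Two Properties of Past LTL}

We use the stuttering theorem of~\cite{DDS12} at the initial position only.

\begin{theorem}[{\cite[Theorem~3.1]{DDS12}}]\label{thm:stutter}
Let $\phi\in\PLTL[\emptyset]$, $h\geq\max(2,\td(\phi))$ and $m,m'\geq2h+1$. For all finite
words $\sigma_1,s$ and every infinite word $\sigma_2$, the word $\sigma_1s^m\sigma_2$
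satisfies $\phi$ at position $0$ iff $\sigma_1s^{m'}\sigma_2$ does.
\end{theorem}

Whether a word $uv^\omega$ satisfies a formula of $\PLTL[\emptyset]$ can be decided in time
polynomial in $|uv|$ and the size of the formula~\cite{LMS02}. We also need the standard
fact behind this result.

\begin{lemma}\label{lem:lasso}
Let $R\geq1$, and let $\sigma$ be an infinite word with $\sigma(j+R)=\sigma(j)$ for all
$j\geq J$. Then every $\psi\in\PLTL[\emptyset]$ has the same truth value at $j$ and at $j+R$
whenever $j\geq J+\td(\psi)R$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. Suppose that the immediate subformulae of $\psi$ are $R$-periodic
from position $T$ on. Boolean connectives, $\Next$ and $\Until$ preserve this, and
$\Next^{-1}$ replaces $T$ by $T+1$.

The formula $\psi_1\Since\psi_2$ holds at $j$ iff there is a greatest $j'\leq j$ satisfying
$\psi_2\vee\neg\psi_1$ and this $j'$ satisfies $\psi_2$. Let $j\geq T+R$. If some position
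from $T$ on satisfies $\psi_2\vee\neg\psi_1$, then $j'>j-R$, and the corresponding position
for $j+R$ is $j'+R$. Otherwise $j$ and $j+R$ have the same $j'$, or both have none. In either
case the truth values agree.
\end{proof}

\subsection{Iterating an Affine Map}

The next lemma collects facts that underlie the acceleration of affine
loops~\cite{Boi98,FL02,IS16}. Let $\Phi_m$ be the $m$th cyclotomic polynomial.

\begin{lemma}\label{lem:powers}
Let $A\in\Zed^{n\times n}$ and $f(\vec x)=A\vec x+\vec b$.
\begin{enumerate}
\itemsep 0pt
\item[(I)] $A$ is periodic iff its minimal polynomial is $X^\nu\prod_{m\in O}\Phi_m$ for some
$\nu\in\Nat$ and some set $O$ of positive integers. In that case $|O|\leq n$, every $m\in O$
is at most $2n^2$, and $\per(A)=\mathrm{lcm}(O)\leq(2n^2)^n$. The set $O$ can be computed in
polynomial time.
\item[(II)] If $A$ is periodic, then $f^k$ can be computed in time polynomial in the size of
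$f$ and in $\log k$.
\item[(III)] Let $A$ be periodic, let $P$ be a positive multiple of $\per(A)$, and let
$\vec d=(A^n+\dots+A^{n+P-1})\vec b$. Then $A\vec d=\vec d$, and
$f^{r+tP}(\vec x)=f^r(\vec x)+t\vec d$ for all $r\geq n$, $t\geq0$ and $\vec x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) We have $A^{k+P}=A^k$ iff the minimal polynomial divides
$X^k(X^P-1)=X^k\prod_{m\mid P}\Phi_m$. The minimal polynomial has degree at most $n$, and
$\deg\Phi_m\geq\sqrt{m/2}$. This gives the bounds, and trial division gives $O$. Note also
that $A^{k+\per(A)}=A^k$ for all $k\geq n$.

(II) By Schur's theorem, $A$ is unitarily similar to $D+U$, where $D$ is diagonal with entries
of modulus at most $1$ and $U$ is strictly upper triangular. The operator norm of $U$ is at
most the Frobenius norm $H$ of $A$. In the expansion of $(D+U)^k$, every product with at least
$n$ factors $U$ vanishes. So the entries of $A^k$ are bounded by $\sum_{j<n}(kH)^j$. Since
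$f^k(\vec x)=A^k\vec x+\sum_{j<k}A^j\vec b$, the map $f^k$ has polynomial size, and repeated
squaring computes it.

(III) Any $P$ consecutive powers of $A$ with exponents at least $n$ have the same sum. Both
claims follow from this and the formula for $f^k$.
\end{proof}

We call $\vec d$ the \emph{drift} of $f$ over $P$ iterations. It depends neither on $\vec x$
nor on $r$.

\section{Path Schemas and Small Witnesses}
\label{sec:witness}

Fix $S\in\PFS$, a configuration $c_0=\langle q_0,\vec v_0\rangle$ and a formula $\phi$. An
integer is \emph{small} if its absolute value is at most $2^{p(N)}$, for a polynomial $p$ that
does not depend on the input. Finitely many such polynomials occur in the argument.

\subsection{Paths and Traces}

A \emph{path} is an infinite sequence $\delta_0\delta_1\cdots$ of consecutive transitions
starting in $q_0$, with guards ignored. Applying its updates to $\vec v_0$ gives vectors
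$\vec v_0,\vec v_1,\dots$. The \emph{trace} of the path is the word whose $j$th letter
consists of $\delta_j$, the propositions labelling its source, and those atoms of $S$ and
$\phi$ that hold at $\vec v_j$. Put
\[
\phi^*=\phi\wedge\mathtt G\bigwedge_{\delta\in\Delta}\bigl(\delta\Rightarrow
\mathit{guard}(\delta)\bigr),\qquad K=2\max(2,\td(\phi^*))+1 .
\]
We read $\phi^*$ as a formula of $\PLTL[\emptyset]$ whose propositions are the symbols of the
trace. A path is a run satisfying $\phi$ iff its trace satisfies $\phi^*$. In particular,
disjunctions in guards need no separate treatment.

By flatness, every path has the form
$p_1\ell_1^{y_1}\cdots p_{k-1}\ell_{k-1}^{y_{k-1}}p_k\ell_k^\omega$, where the $\ell_i$ are
loops and no transition is repeated within $p_1\cdots p_k$ or within $\ell_1\cdots\ell_k$. If
$y_i<n$, we absorb $\ell_i^{y_i}$ into the neighbouring segments. We then divide the remaining
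exponents by the periods. This leads to the following variant of the path schemas
of~\cite{DDS12}.

\begin{definition}
A \emph{schema} consists of segments $p_i$, loops $\ell_i$ and integers $r_i$, for
$i\in[1,k]$. The word $p_1\ell_1\cdots p_k\ell_k$ must be a sequence of at most
$(n+1)|\Delta|$ consecutive transitions starting in $q_0$, and $n\leq r_i<n+P_i$, where $P_i$
is the period of the matrix of $\ell_i$. Put $u_i=p_i\ell_i^{r_i}$ and $B_i=\ell_i^{P_i}$. For
$\vec z\in\Nat^{k-1}$, the schema defines the path
\[
w(\vec z)=u_1B_1^{z_1}\cdots u_{k-1}B_{k-1}^{z_{k-1}}u_kB_k^\omega .
\]
\end{definition}

Every path is $w(\vec z)$ for some schema and some $\vec z$. A schema has a description of
polynomial size, although the words $u_i$ and $B_i$ may be exponentially long. We number the
copies of $B_i$, and the offsets inside a word, from $0$.

\subsection{Cutting the Loops}

\begin{lemma}\label{lem:atoms}
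Fix a schema. Given an atom $\alpha$, an index $i$ and an offset $s$, one can compute in
polynomial time affine functions $e'_{\alpha,i,s}$ and $e_{\alpha,i,s}$ with small integer
coefficients, and a small integer $\beta_{\alpha,i,s}$, such that for all $\vec z$ the following
hold along $w(\vec z)$.
\begin{enumerate}
\itemsep 0pt
\item[(I)] If $s<|u_i|$, then $\alpha$ holds at offset $s$ of $u_i$ iff
$e'_{\alpha,i,s}(\vec z)\geq0$.
\item[(II)] If $s<|B_i|$, then $\alpha$ holds at offset $s$ of copy $t$ of $B_i$ iff
$e_{\alpha,i,s}(\vec z)+\beta_{\alpha,i,s}\,t\geq0$.
\end{enumerate}
Moreover, $\beta_{\alpha,i,s}$ depends on $s$ only through $s\bmod|\ell_i|$.
\end{lemma}

\begin{proof}
Let $f_i$ be the affine map of $\ell_i$, with matrix $A_i$ and drift $\vec d_i$ over $P_i$
iterations. Let $\vec x_i(\vec z)$ be the vector reached at the end of $u_i$. As $u_i$ ends
with at least $n$ copies of $\ell_i$, Lemma~\ref{lem:powers}(III) shows that the vector after
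$t$ copies of $B_i$ is $\vec x_i(\vec z)+t\vec d_i$. So $u_{i+1}$ is entered with
$\vec x_i(\vec z)+z_i\vec d_i$. By induction on $i$, the vector at each offset of $u_i$ is an
affine function of $\vec z$. This gives (I).

Write $s=a|\ell_i|+s'$ with $0\leq s'<|\ell_i|$. Let $g$ be the affine map of the first $s'$
transitions of $\ell_i$, with matrix $G$. Since $A_i\vec d_i=\vec d_i$, the vector at offset
$s$ of copy $t$ is
\[
g\bigl(f_i^a(\vec x_i(\vec z)+t\vec d_i)\bigr)=g\bigl(f_i^a(\vec x_i(\vec z))\bigr)
+t\,G\vec d_i .
\]
This gives (II) and the last claim, as $G$ depends only on $i$ and $s'$.

We have $\vec d_j=f_j^{n+P_j}(\vec 0)-f_j^n(\vec 0)$. All the coefficients are obtained from
$\vec v_0$ and the $\vec d_j$ by applying polynomially many maps, each of which is the update
of a transition or a power of some $f_j$ with a small exponent. By Lemma~\ref{lem:powers} they
are small and computable in polynomial time.
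\end{proof}

Call $\beta=\beta_{\alpha,i,s}$ a \emph{slope}, and let $e=e_{\alpha,i,s}$. If $\beta\neq0$,
define the \emph{cut}
\[
\theta_{\alpha,i,s}(\vec z)=
\begin{cases}
\lceil -e(\vec z)/\beta\rceil&\text{if }\beta>0,\\
\lfloor e(\vec z)/|\beta|\rfloor+1&\text{if }\beta<0 .
\end{cases}
\]
For $\beta>0$ the atom holds at offset $s$ of copy $t$ iff $t\geq\theta_{\alpha,i,s}(\vec z)$,
and for $\beta<0$ it holds iff $t<\theta_{\alpha,i,s}(\vec z)$. Let $\Theta_i$ be the family of
all cuts of loop $i$, together with the function $0$ and, if $i<k$, the function $z_i$. We
call \emph{tests} the functions $e'_{\alpha,i,s}$, and the functions $e_{\alpha,i,s}$ whose
slope is zero.

For fixed $\vec z$, the values of the functions in $\Theta_i$ divide the copies of $B_i$ into
\emph{intervals}. Each runs from one value up to, but excluding, the next larger one. For
$i=k$ the last interval is infinite. All copies in an interval have the same trace. This trace
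is determined by the truth of the inequalities $e(\vec z)\geq0$ for the tests $e$, and by the
set of cuts that are at most the left end of the interval. Thus the trace of $w(\vec z)$
factorizes as
\begin{equation}\label{eq:factor}
\tau_0\,s_1^{m_1}\,\tau_1\cdots s_L^{m_L}\,\tau_L\,s_{L+1}^\omega .
\end{equation}
Here the $m_j$ are the lengths of the finite intervals, each $s_j$ is the trace of one copy of
some $B_i$, and each $\tau_j$ is a concatenation, possibly empty, of traces of words $u_i$.

\subsection{Preserving a Formula with a System of Inequalities}

We need a bound on integer solutions that is independent of the number of inequalities.

\begin{theorem}[{\cite[Theorem~17.1]{Sch86}}]\label{thm:ilp}
Consider a finite system of non-strict linear inequalities in $m$ variables, whose
coefficients and constants are integers of absolute value at most $H\geq1$. If it has an
integer solution, then it has one whose entries have absolute value at most
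$(m+1)\bigl((m+1)H\bigr)^{m+1}$.
\end{theorem}

The bound in~\cite{Sch86} is $m+1$ times the largest absolute value of a subdeterminant of the
augmented matrix. Such a subdeterminant has order at most $m+1$, which gives the form above.

\begin{proposition}\label{prop:small}
If the trace of $w(\vec z)$ satisfies $\phi^*$, then so does the trace of $w(\vec z')$ for
some $\vec z'\in\Nat^{k-1}$ with small entries.
\end{proposition}

\begin{proof}
By the last claim of Lemma~\ref{lem:atoms}, there are only polynomially many distinct slopes.
So the product $\Lambda$ of the absolute values of the distinct non-zero slopes is small.
Write $\vec z=\vec z^\circ+\Lambda\vec y$ with $\vec z^\circ\in[0,\Lambda-1]^{k-1}$ and
$\vec y\in\Nat^{k-1}$.

Substitute $\vec z^\circ+\Lambda\vec y'$ for the argument of each test and of each member of
each $\Theta_i$. Every non-zero slope divides $\Lambda$, so the rounding in a cut affects only
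its constant term. Hence all these functions become affine functions of $\vec y'$ with small
integer coefficients. Let $\mathcal E$ be the following system in the unknowns $\vec y'$.
\begin{description}
\itemsep 0pt
\item[$\mathcal E_1$:] $\vec y'\geq\vec 0$.
\item[$\mathcal E_2$:] For each test $e$, we require $e(\vec y')\geq0$ if $e(\vec y)\geq0$, and
$e(\vec y')\leq-1$ otherwise.
\item[$\mathcal E_3$:] For each $i$ and all $\theta,\theta'\in\Theta_i$ such that
$g=\theta'(\vec y)-\theta(\vec y)\geq0$, we require $\theta'(\vec y')-\theta(\vec y')=g$ if
$g<K$, and $\theta'(\vec y')-\theta(\vec y')\geq K$ otherwise.
\end{description}
This system has small coefficients and $k-1$ variables, and $\vec y$ is a solution. By
Theorem~\ref{thm:ilp} it has a small integer solution $\vec y'$. Put
$\vec z'=\vec z^\circ+\Lambda\vec y'$.

By $\mathcal E_3$, the members of $\Theta_i$ are in the same order, with the same ties, at
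$\vec z$ and at $\vec z'$. Together with $\mathcal E_2$, this shows that the
factorizations~\eqref{eq:factor} for $\vec z$ and $\vec z'$ have the same words $\tau_j$ and
$s_j$. Again by $\mathcal E_3$, corresponding exponents are equal or both at least $K$.
Changing the exponents one at a time and applying Theorem~\ref{thm:stutter}, we see that both
traces satisfy $\phi^*$.
\end{proof}

\section{Model-checking $\PLTL[\cnt]$ over Periodic Systems}
\label{sec:upper}

\subsection{Polynomially Bounded Periods}

\begin{algorithm}[ht]
\caption{Nondeterministic algorithm with inputs $S\in\PFS$, $c_0$, $\phi$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE guess a schema and a vector $\vec z$ within the bound of Proposition~\ref{prop:small}
\STATE evaluate all tests and cuts at $\vec z$, and compute the factorization~\eqref{eq:factor}
\STATE replace each exponent $m_j$ by $\min(m_j,K)$
\STATE accept iff the resulting ultimately periodic word satisfies $\phi^*$
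\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:algo}
Algorithm~\ref{alg:main} runs in time polynomial in $N+\per(S)$. It has an accepting
computation iff some run from $c_0$ satisfies $\phi$.
\end{lemma}

\begin{proof}
The words $u_i$ and $B_i$ have length polynomial in $N+\per(S)$. So the numbers of tests, cuts
and intervals are polynomial in $N+\per(S)$ as well, and Lemma~\ref{lem:atoms} lets us carry
out line~2 in polynomial time. The prefix and the repeated part of the word built in line~3
have polynomial length, so line~4 takes polynomial time.

By Theorem~\ref{thm:stutter}, line~3 preserves the truth of $\phi^*$. Thus a computation
accepts iff $w(\vec z)$ is a run satisfying $\phi$. If such a run exists,
Proposition~\ref{prop:small} provides one that can be guessed in line~1.
\end{proof}

With Theorem~\ref{thm:known}, this gives our extension of the main result of~\cite{DDS12}.

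\begin{theorem}\label{thm:main}
$\mc{\PLTL[\cnt]}{\PFS}$ can be solved in nondeterministic time polynomial in $N+\per(S)$.
Hence $\mc{\PLTL[\cnt]}{\mathcal C}$ is \np-complete for every class
$\mathcal C\subseteq\PFS$ that contains the flat Kripke structures and in which $\per(S)$ is
polynomially bounded in the size of $S$.
\end{theorem}

\begin{corollary}\label{cor:np}
Model checking $\PLTL[\cnt]$ is \np-complete for the systems of $\PFS$ that satisfy any one of
the following conditions:
\begin{enumerate}
\itemsep 0pt
\item the number of counters is fixed;
\item the loop matrices have only real eigenvalues, as is the case for triangular matrices;
\item the prime factors of the periods lie in a fixed finite set.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:powers}(I). The periods are bounded by a constant in the first case, and
by $2$ in the second. In the third case, each prime power that divides a period is at most
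$2n^2$.
\end{proof}

\subsection{Arbitrary Periods}

\begin{proposition}\label{prop:upper}
$\mc{\PLTL[\cnt]}{\PFS}$ is in \pspace. For each $d\geq1$, $\mc{\PLTL_d[\cnt]}{\PFS}$ is in
$\Sig{d+1}$.
\end{proposition}

\begin{proof}
Guess a schema and a small $\vec z$, and let $\sigma$ be the trace of $w(\vec z)$. By
Lemma~\ref{lem:atoms}, the letter $\sigma(j)$ can be computed in time polynomial in $N$ and
$\log j$. Let $R=|B_k|$, and let $H=2^{p(N)}$ be a bound on the values of all cuts, for a
suitable fixed polynomial $p$. Then $\sigma$ is $R$-periodic from position
$J=|u_1B_1^{z_1}\cdots u_k|+HR$ on. By Lemma~\ref{lem:lasso}, all subformulae of $\phi^*$ are
$R$-periodic from $T=J+\td(\phi^*)R$ on. The numbers $T$ and $R$ are small.

We evaluate subformulae recursively, always subtracting multiples of $R$ to bring the position
$j$ below $T+R$. For $\psi_1\Until\psi_2$, we search for the least $j'\geq j$ that satisfies
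$\psi_2\vee\neg\psi_1$. If there is one, it is below $T+2R$. The formula holds iff $j'$ exists
and satisfies $\psi_2$. For $\psi_1\Since\psi_2$, we search in the same way for the greatest
such $j'\leq j$. The other operators are immediate. The recursion has depth at most the size
of $\phi^*$ and stores a constant number of small positions at each level. So it uses
polynomial space, and the first claim follows from Savitch's theorem.

Next we show by induction on $d\geq0$ that evaluating a subformula of until depth at most $d$
at a given position is in $\Del{d+1}$. Outside the scope of $\Until$ and $\Since$, each
occurrence of a subformula is evaluated at one position only. This settles $d=0$, and leaves
formulae $\psi_1\Until\psi_2$ and $\psi_1\Since\psi_2$ whose arguments can be evaluated in
$\Del d$. Whether a given range contains a position satisfying $\psi_2\vee\neg\psi_1$ is a
problem in $\np^{\Del d}=\Sig d$. Binary search with this oracle finds $j'$, which completes
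the induction.

If $\phi$ has until depth at most $d\geq1$, then so has $\phi^*$. Including the initial guess,
the problem is in $\np^{\Del{d+1}}=\Sig{d+1}$.
\end{proof}

\begin{remark}\label{rem:congruence}
Guards and formulae may also contain congruences $\vec a\cdot\vec x\equiv c\pmod m$ with $m$ in
binary. Let $\mu$ be the least common multiple of the moduli, and use $\mu P_i$ in place of
$P_i$ in the schemas. All drifts become multiples of $\mu$. The truth of a congruence at a
given offset is then independent of $\vec z$ and $t$, and the rest of the argument is
unchanged. So Proposition~\ref{prop:upper} still holds, and Theorem~\ref{thm:main} holds with
$\mu\cdot\per(S)$ in place of $\per(S)$.
\end{remark}

\section{Lower Bounds for Long Periods}
\label{sec:lower}

Markey and Schnoebelen~\cite{MS03} showed that LTL is \pspace-hard on succinctly described
paths, by evaluating quantified Boolean formulae (QBF) along an exponentially long word. Iosif
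and Sangnier~\cite{IS16} enumerate valuations with cyclic permutations of prime lengths. We
combine these ideas, and show that any matrix with a long period can play the role of the
permutations.

\subsection{Evaluating Quantifiers along an Orbit}

Let $\vec v_0,\vec v_1,\dots$ be a sequence of vectors. A \emph{ruler of height $k$} for it
consists of partitions of $\Nat$ into finite intervals, called \emph{levels} $0,\dots,k$,
and of guards $\first_i$ and $\last_i$ for $i\in[0,k]$. We require the following.
\begin{itemize}
\itemsep 0pt
\item The intervals of level $0$ are singletons. Each interval of level $i\geq1$ is a union of
at least two intervals of level $i-1$.
\item The guard $\first_i$ (resp.\ $\last_i$) holds at $\vec v_t$ iff $t$ is the first (resp.\
last) element of its interval of level $i$.
\end{itemize}

Let $\Gamma=\mathsf Q_k\xi_k\cdots\mathsf Q_1\xi_1\,\Psi$ be a QBF. Split its prefix into $d$
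blocks of equal quantifiers, numbered from the inside, so that block $j$ binds the $\xi_i$ with
$i_{j-1}<i\leq i_j$, where $0=i_0<\dots<i_d=k$. Define
\[
Z_i=(\neg\last_{i-1})\Until\last_i,\qquad
E_j(\chi)=(\neg\last_{i_j})\Until(\first_{i_{j-1}}\wedge\chi).
\]
Let $\psi_0$ be $\Psi$ with each $\xi_i$ replaced by $Z_i$. Let $\psi_j$ be $E_j(\psi_{j-1})$
if block $j$ is existential, and $\neg E_j(\neg\psi_{j-1})$ if it is universal. The size of
$\psi_d$ is polynomial in the sizes of $\Gamma$ and of the guards.

\begin{lemma}\label{lem:ruler}
$\Gamma$ is true iff $\psi_d$ holds at position $0$.
\end{lemma}

\begin{proof}
The formula $Z_i$ holds at $t$ iff the level-$(i-1)$ interval containing $t$ is the last one
within its level-$i$ interval. So $Z_i$ is constant on every interval of level below $i$.
Moreover, for $i'<i$, each valuation of $Z_{i'+1},\dots,Z_i$ occurs on some level-$i'$ interval
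inside any given level-$i$ interval.

Let $I$ be an interval of level $i_j$. At the first position of $I$, the formula $E_j(\chi)$
says that $\chi$ holds at the first position of some level-$i_{j-1}$ interval inside $I$. By
induction on $j$, therefore, $\psi_j$ holds at the first position of $I$ iff
$\mathsf Q_{i_j}\xi_{i_j}\cdots\mathsf Q_1\xi_1\,\Psi$ is true when each $\xi_i$ with $i>i_j$
has the value of $Z_i$ on $I$. Take $j=d$.
\end{proof}

\begin{theorem}\label{thm:pspace}
$\mc{\PLTL[\cnt]}{\PFS}$ is \pspace-complete, and $\mc{\PLTL_d[\cnt]}{\PFS}$ is
$\Sig{d+1}$-complete for each $d\geq1$. The lower bounds hold for systems with the finite
monoid property that have a single loop, only permutation matrices, only trivial guards, and
counter values in $\{0,1\}$.
\end{theorem}

\begin{proof}
The upper bounds are Proposition~\ref{prop:upper}. Let $q_1,\dots,q_k$ be the first $k$
primes, and let $L_j=q_1\cdots q_j$, with $L_0=1$. Take counters $x_{j,a}$ for $j\in[1,k]$ and
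$a\in[0,q_j-1]$, and a self-loop that moves the value of $x_{j,a}$ to
$x_{j,(a+1)\bmod q_j}$. Initially $x_{j,0}=1$ and the other counters are $0$. At time $t$, the
counter $x_{j,a}$ is $1$ if $t\equiv a\pmod{q_j}$, and is $0$ otherwise.

For $i\leq j$, let $c_{j,i,a}\in[0,L_j-1]$ be congruent to $a$ modulo $q_i$ and to $0$ modulo
$L_j/q_i$. The value of the term $T_j=\sum_{i\leq j}\sum_a c_{j,i,a}x_{i,a}$ at time $t$ is
congruent to $t$ modulo $L_j$ and lies in $[0,jL_j-1]$. Hence, for $0\leq b\leq b'<L_j$, the
condition $t\bmod L_j\in[b,b']$ is expressed by the guard
\[
\bigvee_{\kappa=0}^{j-1}\bigl(b+\kappa L_j\leq T_j\leq b'+\kappa L_j\bigr),
\]
which has polynomial size. Let level $j$ consist of the intervals
$[\kappa L_j,(\kappa+1)L_j-1]$ for $\kappa\in\Nat$. For $j\geq1$, both $\first_j$ and $\last_j$
are guards of the above form, and for $j=0$ they are $\top$. Lemma~\ref{lem:ruler} now gives
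\pspace-hardness.

For this ruler, $Z_j$ is equivalent to $t\bmod L_j\geq L_j-L_{j-1}$. Replacing $Z_j$ by the
corresponding guard gives $\psi_d$ until depth $d$. Now consider a formula
$\exists\eta_1\cdots\exists\eta_m\,\Gamma$, where $\Gamma$ has $d$ alternating blocks, the
outermost one universal. Its truth problem is $\Sig{d+1}$-complete~\cite{Sto76}. Precede the
loop by $m$ pairs of parallel transitions, where the $i$th pair adds $0$ or $1$ to a fresh
counter $y_i$ that is initially $0$. Replace $\eta_i$ by the atom $y_i\geq1$. Then some run
satisfies $\Next^m\psi_d$ iff the quantified formula is true.
\end{proof}

\subsection{Any Matrix with a Long Period}

\begin{proposition}\label{prop:anymatrix}
Given a periodic matrix $M\in\Zed^{n\times n}$ and a QBF $\Gamma$ with $k$ variables, where
$4^k\leq\per(M)$, one can compute in polynomial time a vector $\vec v\in\Nat^n$ and a formula
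$\psi$ such that $\Gamma$ is true iff the sequence $\vec v,M\vec v,M^2\vec v,\dots$ satisfies
$\psi$. The only temporal operator in $\psi$ is $\Until$.
\end{proposition}

\begin{proof}
Let $F=X^\nu\prod_{m\in O}\Phi_m$ be the minimal polynomial of $M$. For $m\in O$, the integer
matrix $H_m=(F/\Phi_m)(M)$ is non-zero. So it annihilates
$\vec v=(1,\tau,\dots,\tau^{n-1})$ for at most $n-1$ values of $\tau$. Choose
$\tau\in[0,n^2]$ such that $H_m\vec v\neq\vec 0$ for all $m\in O$.

Since $\Phi_m$ is irreducible and $\Phi_m(M)H_m=0$, a rational polynomial in $M$ annihilates
$H_m\vec v$ iff it is a multiple of $\Phi_m$. Therefore the guard
$H_m\vec x=M^aH_m\vec v$ holds at $\vec x=M^t\vec v$ iff $\Phi_m$ divides $X^t-X^a$, that is,
iff $t\equiv a\pmod m$.

Write $\per(M)=q_1\cdots q_r$ as a product of powers of distinct primes. Each $q_j$ divides
some $m\in O$, and $m\leq2n^2$. So each condition $t\equiv a\pmod{q_j}$ is a disjunction of
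polynomially many of the guards just constructed.

Let $L_j=q_1\cdots q_j$ and $b_j=\lfloor\log_2q_j\rfloor$. For $j\in[1,r]$ and $c\in[1,b_j]$,
put
\[
F_{j,c}=\bigl\{t\in\Nat: t\equiv aL_{j-1}\!\!\pmod{L_j}\text{ for some multiple $a$ of $2^c$
with }0\leq a<2^{b_j}\bigr\}.
\]
In particular, $F_{j,b_j}$ is the set of multiples of $L_j$. List these sets in the
lexicographic order of $(j,c)$, and put $\Nat$ in front. The sets decrease, are infinite and
contain $0$. If $t\in F_{j,c}$, then $t+2^{c-1}L_{j-1}$ belongs to the preceding set and is
smaller than the next element of $F_{j,c}$. So the sets are the first positions of the levels
of a ruler.

By the Chinese remainder theorem, $t\in F_{j,c}$ iff $t\equiv0\pmod{q_i}$ for all $i<j$ and
$t\equiv aL_{j-1}\pmod{q_j}$ for one of the permitted values of $a$. This is a guard of
polynomial size, and so is $t+1\in F_{j,c}$. These are the guards $\first$ and $\last$ of the
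ruler. Its height is $\sum_jb_j\geq\frac12\log_2\per(M)\geq k$, so Lemma~\ref{lem:ruler}
applies.
\end{proof}

This gives a conditional converse to Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:optimal}
Let $\Mset$ be a set of periodic matrices whose membership problem is in \np, and let $\pi(s)$
be the largest period of a member of size at most $s$. Suppose that
$\log\pi(s)/\log s\to\infty$, and that model checking $\PLTL[\cnt]$ is in \np\ for systems
consisting of one self-loop with a matrix from $\Mset$. Then, for every $\varepsilon>0$, QBF
with $k$ variables and size $L$ can be decided in nondeterministic time
$2^{\varepsilon k}L^{O(1)}$.
\end{corollary}

\begin{proof}
Choose a constant $c$ such that testing $M\in\Mset$, computing $\per(M)$, applying
Proposition~\ref{prop:anymatrix} and running the \np\ algorithm together take time
$O((\mathrm{size}(M)\cdot L)^c)$. For all large $k$ we have
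$\pi(2^{\varepsilon k/c})\geq4^k$. Guess a matrix that witnesses this inequality, and carry out
these steps. The remaining values of $k$ are handled by exhaustive search.
\end{proof}

The conclusion contradicts the nondeterministic exponential-time hypothesis, which excludes
such algorithms already for tautologies in 3-DNF; see~\cite{CGI16}.

\section{Matrices with Infinitely Many Powers}
\label{sec:undec}

Fix a matrix $M\in\Zed^{n\times n}$ that is not periodic. Let $\Pow(s,\vec v,\vec w)$ mean that
$s\geq0$ and $\vec w=M^s\vec v$. A relation on the integers is \emph{$M$-definable} if it is
defined by an existentially quantified conjunction of linear equations, linear inequalities and
conditions $\Pow$. We define multiplication through the congruence
\begin{equation}\label{eq:binomial}
X^a-1\equiv a(X-1)\pmod{(X-1)^2}\qquad(a\in\Nat),
\end{equation}
a classical tool in Diophantine undecidability proofs; see~\cite{Mat93,Phe87}.

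\begin{lemma}\label{lem:mult}
The relation $\{(a,b,c)\in\Nat^3:c=ab\}$ is $M$-definable.
\end{lemma}

\begin{proof}
Let $\vec e$ be a unit vector, to be chosen below. For $s\geq1$ write $T=M^s-I$. Let
$C_s(a,b,c)$ state that there are $m\in\Nat$ and $\vec z,\vec z'\in\Zed^n$ with
\[
(M^m-I)\vec e-T(a\vec e)=T^2\vec z,\qquad (M^m-I)(b\vec e)-T(c\vec e)=T^2\vec z' .
\]
Naming each application of $M^m$ or $M^s$ by fresh variables shows that this is an
$M$-definable relation in $s,a,b,c$. If $c=ab$, then $C_s(a,b,c)$ holds for every $s$: take
$m=as$, obtain $\vec z$ from~\eqref{eq:binomial}, and put $\vec z'=b\vec z$. Conversely,
subtracting the second equation from $b$ times the first shows that $C_s(a,b,c)$ implies
\begin{equation}\label{eq:div}
(c-ab)\,T\vec e=T^2\vec z''\qquad\text{for some }\vec z''\in\Zed^n .
\end{equation}

\emph{Case 1: all eigenvalues of $M$ have modulus at most $1$.} By Kronecker's theorem, the
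non-zero eigenvalues are roots of unity. By Lemma~\ref{lem:powers}(I), one of them, say
$\zeta$, is a repeated root of the minimal polynomial. So there are complex row vectors
$\vec u$ and $\vec u'\neq\vec 0$ with $\vec uM=\zeta\vec u+\vec u'$ and
$\vec u'M=\zeta\vec u'$. Choose $\vec e$ with $\vec u'\vec e\neq0$, and let $s$ be the order of
$\zeta$. Then $\vec uT=s\zeta^{s-1}\vec u'$ and $\vec uT^2=\vec 0$. Multiplying~\eqref{eq:div}
by $\vec u$ gives $c=ab$. Thus $C_s$, for this fixed $s$, defines multiplication on $\Nat$.

\emph{Case 2: some eigenvalue $\lambda$ has $|\lambda|>1$.} Let
$\lambda=\lambda_1,\dots,\lambda_D$ be its conjugates, and let $\Nm$ be the norm of the field
$\mathbb Q(\lambda)$. Take a left eigenvector $\vec u$ for $\lambda$ whose entries are
algebraic integers of this field, and choose $\vec e$ with $\gamma=\vec u\vec e\neq0$.
Multiplying~\eqref{eq:div} by $\vec u$ and dividing by $\lambda^s-1$ gives
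$(c-ab)\gamma=(\lambda^s-1)\,\vec u\vec z''$. If $c\neq ab$, then $\vec u\vec z''$ is a
non-zero algebraic integer, and therefore
\begin{equation}\label{eq:norm}
|\Nm(\lambda^s-1)|\leq|c-ab|^D\,|\Nm(\gamma)| .
\end{equation}

Some conjugates may lie on the unit circle, so we use several exponents $s$ to make the left
side large. No $\lambda_i$ is a root of unity. Choose $\varepsilon\in(0,\frac12]$ such that
$|\lambda_i^j-1|\geq4\varepsilon$ for all $i,j\in[1,D]$. If both $|\lambda_i^s-1|$ and
$|\lambda_i^{s+j}-1|$ were below $\varepsilon$ for some $j\in[1,D]$, we would get
$|\lambda_i^j-1|<2\varepsilon/|\lambda_i^s|<4\varepsilon$. So, among any $D+1$ consecutive
exponents $s_0,\dots,s_0+D$, each $\lambda_i$ has at most one with
$|\lambda_i^s-1|<\varepsilon$. At least one of these exponents therefore satisfies
\[
|\Nm(\lambda^s-1)|\geq\varepsilon^{D-1}\bigl(|\lambda|^{s_0}-1\bigr).
\]
Choose an integer $\kappa\geq1$ such that
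$\varepsilon^{D-1}(|\lambda|^{\kappa x}-1)>x^{2D}|\Nm(\gamma)|$ for all integers $x\geq1$. Put
$x=a+b+c+1$ and $s_0=\kappa x$. As $|c-ab|\leq x^2$, inequality~\eqref{eq:norm} fails for some
$s\in[s_0,s_0+D]$. Hence $\bigwedge_{j=0}^DC_{s_0+j}(a,b,c)$ holds iff $c=ab$. This conjunction
is $M$-definable because $s_0$ is linear in $a,b,c$.
\end{proof}

\begin{theorem}\label{thm:undec}
Let $M$ be any square integer matrix that is not periodic. There are a fixed system in
$\CFS(\{M\})$, with conjunctions of atoms as guards, and a proposition $p$, such that it is
undecidable whether some run from a given configuration satisfies $\mathtt Fp$. If $M$ has
non-negative entries, this also holds for counters over $\Nat$.
\end{theorem}

\begin{proof}
By Matiyasevich's theorem~\cite{Mat93}, some undecidable set $U\subseteq\Nat$ is defined by an
existentially quantified conjunction of additions and multiplications over $\Nat$. By
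Lemma~\ref{lem:mult}, $U$ is $M$-definable.

Use a counter for each variable of the definition. For each condition $\Pow(s,\vec v,\vec w)$,
use in addition $n$ counters $\vec y$ and a counter $t$. The initial configuration holds the
input in the counter of the free variable and $0$ elsewhere. The system works in three phases.
\begin{enumerate}
\itemsep 0pt
\item It gives arbitrary values to the quantified variables and to the counters $\vec y$,
using an incrementing loop and then a decrementing loop for each of them.
\item For each condition $\Pow(s,\vec v,\vec w)$ in turn, it tests $\vec y=\vec v$, enters a
self-loop with the update $\vec y:=M\vec y$, $t:=t+1$, and leaves that loop under the guard
$t=s\wedge\vec y=\vec w$.
\item It tests the linear constraints and moves to the only state labelled by $p$, which
carries a trivial self-loop.
\end{enumerate}
The system is flat, and some run satisfies $\mathtt Fp$ iff the input belongs to $U$.

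Now let $M$ be non-negative. Replace each $\Pow(s,\vec v,\vec w)$ by
$\vec v=\vec v'-\vec v''$, $\vec w=\vec w'-\vec w''$, $\Pow(s,\vec v',\vec w')$ and
$\Pow(s,\vec v'',\vec w'')$, with fresh non-negative variables. Represent each remaining integer
variable other than the exponents and the input as a difference of two non-negative ones. The
same construction then needs no negative counter value.
\end{proof}

\section{A Trichotomy for Sets of Update Matrices}
\label{sec:trichotomy}

Following~\cite{BR21}, a square matrix with entries in $\{-1,0,1\}$ is a \emph{pseudo-reset} if
it is diagonal, a \emph{pseudo-transfer} if each column has at most one non-zero entry, and a
\emph{pseudo-copy} if each row has at most one non-zero entry. Each of the three families is
closed under placements and products. Let $\langle\Mset\rangle$ be the set of products of
placements of members of $\Mset$.

The next lemma is essentially contained in~\cite{BR21}. We include a proof, in which the last
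step is a trace computation.

\begin{lemma}\label{lem:growth}
If $\Mset$ contains a matrix that is not a pseudo-transfer and a matrix that is not a
pseudo-copy, then $\langle\Mset\rangle$ contains a matrix that is not periodic.
\end{lemma}

\begin{proof}
If $A'$ and $B'$ are placements with supports $I$ and $J$, and $j\in I$, $i\in J$, then
\begin{equation}\label{eq:glue}
(B'A')[i,j]=\sum_{t\in I\cap J}B'[i,t]\,A'[t,j] .
\end{equation}

\emph{Step 1: some matrix of $\langle\Mset\rangle$ has an entry of absolute value at least
$2$.} Suppose not. Then some $A\in\Mset$ has two non-zero entries $\alpha,\alpha'$ in one
column, and some $B\in\Mset$ has two non-zero entries $\beta,\beta'$ in one row. Place $A$ and
$B$ so that their supports meet in exactly two indices, identifying the rows of
$\alpha,\alpha'$ with the columns of $\beta,\beta'$. By~\eqref{eq:glue}, the product has the
entry $\beta\alpha+\beta'\alpha'$, which must be $0$. So some $C\in\Mset$ has an entry $-1$.

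Place $C$ and $A$ so that their supports meet in one index, identifying the column of this
$-1$ with the row of $\alpha$. The product has the entries $-\alpha$ and $\alpha'$ in two
different rows of one column. Using this product in place of $A$ gives the entry
$-\beta\alpha+\beta'\alpha'=\pm2$, a contradiction.

\emph{Step 2: moving the entry off the diagonal.} If all matrices of $\langle\Mset\rangle$ are
diagonal, the matrix from Step~1 is not periodic and we are done. Otherwise, identify the row
of the large entry with the column of a non-zero off-diagonal entry of a second placement,
letting the supports meet in this index only. By~\eqref{eq:glue} we obtain
$A\in\langle\Mset\rangle$ with $A[i,j]=c$, where $i\neq j$ and $|c|\geq2$. Let $n$ be the
dimension of $A$, and let $H$ be the largest absolute value of its entries.

\emph{Step 3: a ring of placements.} Let $k\geq3$, take distinct indices $a_0,\dots,a_{k-1}$,
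and put $a_k=a_0$. For $t\in[1,k]$, let $A_t$ be the placement of $A$ that sends $j$ to
$a_{t-1}$, sends $i$ to $a_t$, and sends the other indices to indices used by no other $A_{t'}$.
The dimension is less than $kn$, and
\[
\mathrm{tr}(A_k\cdots A_1)=\sum_{i_0,\dots,i_k=i_0}\ \prod_{t=1}^kA_t[i_t,i_{t-1}] .
\]
Each index lies in at most two supports, so a constant sequence contributes at most $H^2$ in
absolute value.

Consider a non-constant sequence with a non-zero contribution. If $i_{t-1}\neq i_t$, both
indices lie in the support of $A_t$. Since the sequence is closed, each of them is also entered
or left at another step, and so lies in a second support. Thus
$\{i_{t-1},i_t\}=\{a_{t-1},a_t\}$. The moves of the sequence therefore form a non-empty closed
walk on the cycle $a_0,\dots,a_k$ that uses each edge at most once, in increasing order of $t$.
The only such walk is $a_0,a_1,\dots,a_k$, which contributes $c^k$.

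So the trace has absolute value at least $2^k-knH^2$, which exceeds $kn$ for large $k$. The
trace of a periodic matrix is bounded in absolute value by its dimension. Hence
$A_k\cdots A_1$ is not periodic.
\end{proof}

\begin{theorem}\label{thm:trichotomy}
For every set $\Mset$ of square integer matrices, $\mc{\PLTL[\cnt]}{\CFS(\Mset)}$ is
\begin{enumerate}
\itemsep 0pt
\item \np-complete, if all members of $\Mset$ are pseudo-resets;
\item \pspace-complete, if the first case fails but all members are pseudo-transfers or all
members are pseudo-copies;
\item undecidable otherwise, already for the formula $\mathtt Fp$.
\end{enumerate}
If the matrices in $\Mset$ are non-negative, the same holds for counters over $\Nat$.
\end{theorem}

\begin{proof}
In the first case, all loop matrices have period at most $2$, and Theorem~\ref{thm:main}
applies.

In the second case, there are only finitely many possible loop matrices in each dimension, and
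they are closed under products. So $\CFS(\Mset)\subseteq\PFS$, and
Proposition~\ref{prop:upper} gives the upper bound. For the lower bound, fix a non-diagonal
$A\in\Mset$, and suppose first that it is a pseudo-transfer. Then $A\vec e_j=\pm\vec e_i$ for
some $i\neq j$. Given a prime $q$ and distinct $a,b\in[0,q]$, let $T_{a,b}$ be a placement of
$A$ that sends $j$ to $a$, sends $i$ to $b$, and sends the other indices outside $[0,q]$. It
maps $\vec e_a$ to $\pm\vec e_b$, and fixes $\vec e_{a'}$ for
$a'\in[0,q]\setminus\{a,b\}$. Hence
\[
C_q=T_{q,0}\,T_{0,1}\,T_{1,2}\cdots T_{q-1,q}
\]
maps $\vec e_a$ to $\pm\vec e_{(a+1)\bmod q}$ for each $a\in[0,q-1]$. It follows that $q$
divides $\per(C_q)$.

Given a QBF with $k$ variables, place the matrices $C_q$ for the first $2k$ primes $q$ on
disjoint supports. Their product $M$ has period at least $4^k$, and is a product of polynomially
many placements of $A$. If $A$ is a pseudo-copy, we obtain such an $M$ by applying the
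construction to the transpose of $A$ and transposing the result.

Take $\vec v$ and $\psi$ from Proposition~\ref{prop:anymatrix}. Build one loop with matrix $M$,
using one transition for each factor, and label only its initial state by a proposition $h$. In
$\psi$, replace recursively each $\chi\Until\chi'$ by
$(h\Rightarrow\chi)\Until(h\wedge\chi')$. The new formula reads only the positions labelled by
$h$, where the vectors are $\vec v,M\vec v,M^2\vec v,\dots$. So the unique run from $\vec v$
satisfies it iff the QBF is true.

In the third case, Lemma~\ref{lem:growth} gives a matrix $M\in\langle\Mset\rangle$ that is not
periodic. In the system of Theorem~\ref{thm:undec}, replace each self-loop that applies $M$ by
a cycle that applies the factors of $M$ in turn and increments $t$ once. The system remains
flat and belongs to $\CFS(\Mset)$.

If the matrices are non-negative, these reductions use only non-negative counter values.
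\end{proof}

The boundary of decidability is the one found in~\cite{BR21} for a different model. The
boundary of \np\ is not: a sign change makes integer reachability \pspace-hard there, while it
leaves our problem in \np.

\section{Conclusion}

We have determined the complexity of model checking Past LTL with arithmetical constraints over
flat counter systems with affine updates. Figure~\ref{fig:summary} collects the results. The
\np\ bound of~\cite{DDS12} holds whenever the loop matrices have polynomially bounded periods.
It does not extend to all systems with the finite monoid property, or to transfers, unless
$\np=\pspace$. Periodicity itself cannot be dropped for any integer matrix.

Two limits of these results should be noted. First, the optimality of the polynomial bound on
periods depends on a complexity hypothesis and on the assumptions of
Corollary~\ref{cor:optimal}. Second, we have not classified the third case of
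Theorem~\ref{thm:trichotomy} for counters over $\Nat$ and matrices with negative entries. An
update such as $x:=c-2x$ can then be applied to bounded values only, and our reduction does not
carry over. A further question is the complexity of the linear $\mu$-calculus over $\PFS$, for
which Theorem~\ref{thm:stutter} has no direct counterpart.

\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Flat systems and formulae & Complexity & Reference\\
\hline\hline
Translations & \np-complete & \cite{DDS12}\\
\hline
Polynomially bounded periods & \np-complete & Theorem~\ref{thm:main}\\
\hline
Periodic, fixed number of counters & \np-complete & Corollary~\ref{cor:np}\\
\hline
Periodic or finite monoid, until depth $d\geq1$ & $\Sig{d+1}$-complete &
Theorem~\ref{thm:pspace}\\
\hline
Periodic or finite monoid & \pspace-complete & Theorem~\ref{thm:pspace}\\
\hline
Transfers only, or copies only & \pspace-complete & Theorem~\ref{thm:trichotomy}\\
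\hline
Transfers and copies & undecidable & Theorem~\ref{thm:trichotomy}\\
\hline
Any matrix with infinitely many powers & undecidable & Theorem~\ref{thm:undec}\\
\hline
\end{tabular}
\caption{Model checking $\PLTL[\cnt]$. Translations are permitted in every row.}
\label{fig:summary}
\end{figure}

\begin{thebibliography}{99}
\itemsep 0pt

\bibitem{BR21}
M.~Blondin and M.~Raskin.
The complexity of reachability in affine vector addition systems with states.
\emph{Logical Methods in Computer Science} 17(3), 2021. arXiv:1909.02579.

\bibitem{Boi98}
B.~Boigelot.
\emph{Symbolic Methods for Exploring Infinite State Spaces}.
PhD thesis, Universit\'e de Li\`ege, 1998.

\bibitem{BIK14}
M.~Bozga, R.~Iosif and F.~Kone\v{c}n\'y.
Safety problems are NP-complete for flat integer programs with octagonal loops.
In \emph{VMCAI}, 2014. See also arXiv:1307.5321.

\bibitem{CGI16}
M.~Carmosino, J.~Gao, R.~Impagliazzo, I.~Mihajlin, R.~Paturi and S.~Schneider.
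Nondeterministic extensions of the strong exponential time hypothesis and consequences for
non-reducibility. In \emph{ITCS}, 2016.

\bibitem{DP19}
N.~Decker and A.~Pirogov.
Flat model checking for counting LTL using quantifier-free Presburger arithmetic.
In \emph{VMCAI}, 2019. arXiv:1901.05692.

\bibitem{DDS12}
S.~Demri, A.~K.~Dhar and A.~Sangnier.
Taming Past LTL and flat counter systems. arXiv:1205.6584, 2012.
Journal version in \emph{Information and Computation} 242, 2015.
Theorem numbers refer to the arXiv version.

\bibitem{DDS13}
S.~Demri, A.~K.~Dhar and A.~Sangnier.
On the complexity of verifying regular properties on flat counter systems.
In \emph{ICALP}, 2013. arXiv:1304.6301.

\bibitem{DDS18}
S.~Demri, A.~K.~Dhar and A.~Sangnier.
Equivalence between model-checking flat counter systems and Presburger arithmetic.
\emph{Theoretical Computer Science} 735, 2018.

\bibitem{DFGD10}
S.~Demri, A.~Finkel, V.~Goranko and G.~van Drimmelen.
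Model-checking CTL$^*$ over flat Presburger counter systems.
\emph{Journal of Applied Non-Classical Logics} 20(4), 2010.

\bibitem{FL02}
A.~Finkel and J.~Leroux.
How to compose Presburger-accelerations: applications to broadcast protocols.
In \emph{FSTTCS}, 2002.

\bibitem{IS16}
R.~Iosif and A.~Sangnier.
How hard is it to verify flat affine counter systems with the finite monoid property?
In \emph{ATVA}, 2016. arXiv:1605.05836.

\bibitem{KF11}
L.~Kuhtz and B.~Finkbeiner.
Weak Kripke structures and LTL. In \emph{CONCUR}, 2011.

\bibitem{LMS02}
F.~Laroussinie, N.~Markey and Ph.~Schnoebelen.
Temporal logic with forgettable past. In \emph{LICS}, 2002.

\bibitem{LS05}
J.~Leroux and G.~Sutre.
Flat counter automata almost everywhere! In \emph{ATVA}, 2005.

\bibitem{MS03}
N.~Markey and Ph.~Schnoebelen.
Model checking a path. In \emph{CONCUR}, 2003.

\bibitem{Mat93}
Yu.~Matiyasevich.
\emph{Hilbert's Tenth Problem}. MIT Press, 1993.

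\bibitem{Phe87}
T.~Pheidas.
An undecidability result for power series rings of positive characteristic.
\emph{Proceedings of the American Mathematical Society} 99, 1987.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Sto76}
L.~Stockmeyer.
The polynomial-time hierarchy. \emph{Theoretical Computer Science} 3, 1976.

\end{thebibliography}

\end{document}
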